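\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\overline{\operatorname{tr}}\,}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{Av}}
\title{A volume-stirred chaotic reverberation chamber with an optimal number of uncorrelated positions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Full-wave simulations have indicated that chaotic wall geometries increase the number $N$ of uncorrelated positions of a mechanical stirrer. Here $N$ is studied analytically from Maxwell's equations, for a chamber of uniform quality factor $Q$, at high frequency and long decay time. Complex fields are correlated over space and over a frequency band. For every geometry, $N$ is proved to be at most an explicit constant times $Q$ times the relative volume swept by the stirrer. A rigid stirrer inside a chaotic chamber falls short of this bound by an unbounded factor: $N=o(Q)$. For a chaotic chamber whose stirrer changes the enclosed volume, the correlation matrix is controlled over the whole stroke, and
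\[
N\sim \frac{Q\ln(V_{\max}/V_{\min})}{3\sqrt{e-1}}
\]
at the threshold $1/e$, provided $V_{\min}/V_{\max}>1-1/e$. These results hold at any modal overlap. In the overmoded limit, no chamber with the same relative swept volume exceeds this value.
\end{abstract}

\section{Performance of (or how much can be asked of) mechanical stirrers}

The IEC standard rates the stirrer of a reverberation chamber (RC) by its number of uncorrelated positions \cite{IEC}. Multivariate versions of this number use a correlation matrix sampled over space \cite{PIER} or frequency \cite{Pirkl}, or look for the largest set of pairwise uncorrelated positions \cite{Pfennig}. Following the chaotic geometries of \cite{Gros}, Gradoni, Moglie and Mariani Primiani found by simulation that hemispheres and spherical caps improve the performance of a rotating ``carousel'' stirrer \cite{GMP}; see also \cite{Bastianelli}. Measurements of other indicators have shown little effect of such diffractors, and their benefit is still debated \cite{Andrieu,Sarrazin}.

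The usual prediction for a large stirrer is Hallbj\"orner's estimate $N\approx\mathrm{const}\cdot QV_{\rm stirrer}/V$ \cite{Hallbjorner}. It rests on a probabilistic argument, and its constant is fitted to data, in chaotic chambers too \cite{Oubaha}. These works do not determine how large $N$ can be, or which chamber makes it largest.

A stirrer works by shifting resonances \cite{Wu}, and it can do so in two ways:
\begin{itemize}
\item by changing the shape of the chamber at constant volume, as any rigid body moving inside it does;
\item by changing the volume, as a piston or a diaphragm does.
\end{itemize}
The second way is old in the form of a moving wall \cite{Nijenhuis}. It is also known that a volume change in a chaotic cavity acts approximately as a rescaling of frequency \cite{Taddese}. \emph{We prove that a chaotic geometry is asymptotically optimal with a stirrer of the second kind, and that with a stirrer of the first kind it loses an unbounded factor.}

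\paragraph{The chamber.}
The speed of light is $1$. At stirrer position $\theta\in[0,\Theta]$ the field occupies a bounded, connected Lipschitz domain $\Omega_\theta$ of volume $V(\theta)$. Its perfectly conducting boundary consists of finitely many smooth pieces, and $\Omega_\theta$ is carried by the flow of a smooth, compactly supported vector field $X_\theta$. With $\nu$ the outward normal and $v=X_\theta\cdot\nu$, put
\[
W(\theta)=\frac1{3V}\int_{\partial\Omega_\theta}|v|\,dA,\qquad \sigma=3\int_0^\Theta W\,d\theta .
\]
Thus $\sigma$ is the volume swept by all moving faces, counted with multiplicity, relative to the chamber volume. If $v\ge0$ everywhere, then $\sigma=\ln[V(\Theta)/V(0)]$.

Let $\varphi^t$ be the ray flow on $\Omega_\theta\times S^2$, and $\mu$ its invariant uniform probability measure. Almost every ray is \emph{regular}: in finite time it has finitely many reflections, all non-grazing and at smooth points \cite{CFS}. We call $\Omega_\theta$ \emph{chaotic} if $\varphi^t$ is ergodic.

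\paragraph{The correlation matrix.}
Let $E_n$ be the real orthonormal electric modes of $\Omega_\theta$, extended by zero, with frequencies $k_n>0$. Losses are modelled by a common quality factor $Q$. Up to a factor $k^2$, the solenoidal dyadic Green function is
\[
G_\theta(x,y;k)=\sum_n\frac{E_n(x)E_n(y)^{T}}{(k_n/k)^2-1-i/Q}.
\]
We sample all source and probe positions, all polarizations, and a band $[K,\Lambda K]$. The ratio $\Lambda>1$ is fixed, and may be as close to $1$ as desired:
\[
C(\theta,\theta')=\frac{\langle G_\theta,G_{\theta'}\rangle}{\|G_\theta\|\,\|G_{\theta'}\|},\qquad
\langle G,G'\rangle=\int_K^{\Lambda K}\frac{dk}{k}\iint\tr(G^*G')\,dx\,dy .
\]
Then $\re C$ is the correlation coefficient of the in-phase and quadrature samples. For a threshold $0<r<1$, let $N$ be the largest number of positions with $\re C\le r$ for \emph{every} pair. The stricter test $|C|\le r$ ignores a common phase shift, and defines $N_{\rm abs}\le N$. By Tur\'an's theorem, $N$ also bounds the count $N_s^2/\#\{\re C>r\}$ formed as in \cite{PIER} on any grid of $N_s$ positions. We write $\gamma=\sqrt{1/r-1}$.

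The decay time is $\tau=Q/K$. The \emph{reverberant limit} means $K\to\infty$ and $\tau\to\infty$ at any relative rate, so the modal overlap $VK^3/(\pi^2Q)$ may be large or small. In the \emph{overmoded limit}, $K\to\infty$ is taken first and $\tau\to\infty$ afterwards.

\begin{theorem}\label{t1}
For every chamber and stirrer, in the reverberant limit,
\[
\limsup\frac NQ\le\frac{c_0\,\sigma}{3(1-r)},\qquad c_0=\max_{a>0}\frac{1-\cos a}{a}<0.725 .
\]
If the volume is constant and almost every $\Omega_\theta$ is chaotic, then $N=o(Q)$.
\end{theorem}

So an estimate of Hallbj\"orner's form is a universal upper bound. For a rotating stirrer in a chaotic RC it cannot remain an equality as the decay time grows. The main result is that a change of volume restores the linear law.

\begin{theorem}\label{t2}
Let every $\Omega_\theta$ be chaotic, and let $\dot V=dV/d\theta>0$. Write $V=V(\theta)$ and $V'=V(\theta')$. In the reverberant limit, uniformly in $\theta$ and $\theta'$,
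\begin{equation}\label{main}
\left|C(\theta,\theta')-\frac1{1-\frac{iQ}3\ln(V'/V)}\right|\le\frac{|V-V'|}{\max(V,V')}+o(1).
\end{equation}
If moreover $V(0)/V(\Theta)>1-r$, then
\begin{equation}\label{count}
N\sim\frac{Q}{3\sqrt{1/r-1}}\ln\frac{V(\Theta)}{V(0)},\qquad
N_{\rm abs}\sim\frac{Q}{3\sqrt{1/r^2-1}}\ln\frac{V(\Theta)}{V(0)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{t3}
Let $r<1/2$. For every chamber and stirrer, in the overmoded limit,
\[
\limsup\frac NQ\le\frac{\sigma}{3\sqrt{1/r-1}} .
\]
The chambers of \eqref{count} with $v\ge0$ attain this bound. For a rectangular box with one translating wall and $r=1/e$, the upper limit is at most $\sigma/8.85$.
\end{theorem}

At the threshold $r=1/e$, the overmoded limit gives the following comparison.
\begin{center}
\begin{tabular}{lc}
\hline
Design & $N/(Q\sigma)$\\
\hline
Chaotic chamber, rigid stirrer (the principle of \cite{GMP}) & $0$\\
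Rectangular box, moving wall & $\le0.113$\\
Chaotic chamber, volume stirrer with $v\ge0$ & $0.2542\ldots$\\
Upper bound for all designs & $0.2542\ldots$\\
\hline
\end{tabular}
\end{center}
At any modal overlap, the third design is within a factor $1.51$ of the bound in Theorem~\ref{t1}.

The hypotheses can be met. A box with disjoint balls, hemispheres centred on walls and spherical octants at corners unfolds into a torus with disjoint spherical scatterers, whose flow is ergodic \cite{SC,BCST}. Carrying the balls round an axis gives $N=o(Q)$. Varying the radius of one hemisphere gives \eqref{count}. For other shapes, including the particular chamber of \cite{GMP}, ergodicity is an assumption.

\section{From the correlation matrix to rays}

In this section $K\to\infty$ along a sequence, $\tau\ge1$, and two positions $\theta_K,\theta_K'$ converge to $\theta,\theta'$. Primes refer to the second position. Wave quantities belong to $\theta_K,\theta'_K$, and limiting ray quantities to $\theta,\theta'$. We put $\delta=\theta_K'-\theta_K$ and $s=K\delta$.

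We use Weyl's law for Lipschitz cavities: the number of $k_n\le k$ is asymptotic to $Vk^3/(3\pi^2)$ \cite{Filonov}. It is uniform in the position, because by min--max the change of variables \eqref{pull} below alters every $k_n$ by a factor $1+O(\delta)$. Let $I$ be the set of modes in the band, $M=\#I$, and $O_{nm}=(E_n,E_m')^2$, so that $\sum_mO_{nm}\le1$. These overlaps form the local density of states of a deformed cavity \cite{CBH}. Its Fourier transform is the fidelity amplitude
\[
f(t)=\frac1M\sum_{n\in I}\sum_mO_{nm}e^{-it(k_m'-k_n)},\qquad |f|\le1 .
\]

\begin{lemma}\label{l1}
We have
\begin{equation}\label{ldos}
C=\sqrt{\frac V{V'}}\;\frac1M\sum_{n\in I}\sum_m\frac{O_{nm}}{1+iQ\ln(k_m'/k_n)}+o(1).
\end{equation}
If $\Lambda=1+\eta$ with $\eta$ small, then
\begin{equation}\label{laplace}
C=\sqrt{V/V'}\int_0^\infty e^{-u}f(u\tau)\,du+O(\eta)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
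The line shapes in $G$ are $g_n=[(k_n/k)^2-1-i/Q]^{-1}$, restricted to the band. Replace $g_n$ by $0$ for $n\notin I$. For $n\in I$, replace it by $h_n=[2\ln(k_n/k)-i/Q]^{-1}$ on all of $k>0$. The dyads $E_nE_n^T$ are orthonormal, so squared errors add.

The $O(\varepsilon K^3)$ modes within relative distance $\varepsilon$ of a band edge contribute $O(Q)$ each. Any other mode contributes $O_\varepsilon(\min(1,K^4/k_n^4))$, since $g_n-h_n$ is bounded on the band for $n\in I$. The total is therefore $o(QK^3)$. By residues,
\[
\int_0^\infty\overline{h_n}\,h_m'\,\frac{dk}k=\frac{\pi Q/2}{1+iQ\ln(k_m'/k_n)} .
\]
As $M/M'\to V/V'$, this gives \eqref{ldos} with $m$ restricted to the band. The other $m$ add $O(\varepsilon)+O(1/(\varepsilon Q))$, which is negligible.

If $|k_m'/k_n-1|\le\eta$, then $Q\ln(k_m'/k_n)=\tau(k_m'-k_n)(1+O(\eta))$. Otherwise both quantities have modulus at least $\eta Q/2$. So the kernel in \eqref{ldos} equals $[1+i\tau(k_m'-k_n)]^{-1}+O(\eta)+o(1)$ uniformly, which gives \eqref{laplace}.
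\end{proof}

By \eqref{ldos}, $C$ is up to $o(1)$ the mode-weighted mean of the correlations in sub-bands. Errors $O(\eta)$ can thus be removed by \emph{subdivision}: split the band into pieces of relative width at most $\eta$, take the limit, and let $\eta\to0$.

\paragraph{The impulse of a ray.}
For a ray $(y_t,\omega_t)=\varphi^t(y,\omega)$ define
\[
\Phi_t=\sum_{\text{reflections in }[0,t]}2v\,(\omega^{\rm in}\cdot\nu),\qquad
\beta(y,\omega)=\omega\cdot(\nabla X(y))\,\omega .
\]
The quantity $X\cdot\omega$ has derivative $\beta$ between reflections, and jumps by $-2v\,\omega^{\rm in}\cdot\nu$ at each of them. Hence $\int_0^t\beta\circ\varphi^{t'}dt'=\Phi_t+O(1)$. By Birkhoff's theorem, $\Phi_t/t$ and the time average of $\beta$ have a common limit $\bar\beta$, almost everywhere and in $L^1$.

The rate of reflections is $(\omega\cdot\nu)\,dA\,d\omega/(4\pi V)$, and $(\omega\cdot\nu)^2$ has integral $2\pi/3$ over a hemisphere. Therefore
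\begin{equation}\label{mean}
\int|\Phi_t|\,d\mu\le tW,\qquad w:=\int|\bar\beta|\,d\mu\le W,\qquad\int\bar\beta\,d\mu=\frac{\dot V}{3V}.
\end{equation}
In a chaotic chamber $\bar\beta=\dot V/(3V)$ almost everywhere.

Now fix the initial data of a regular ray and a time $t$ that is not a reflection time. The ray is a polygon of total length $t$, and each reflection point moves with normal velocity $v$ as $\theta$ varies. Differentiating the length gives
\begin{equation}\label{lag}
\omega_t\cdot\partial_\theta y_t=-\Phi_t .
\end{equation}

\paragraph{Wave packets.}
Let $A(E,H)=(i\nabla\times H,-i\nabla\times E)$ be the self-adjoint Maxwell operator with $\nu\times E=0$, and $U(t)=e^{-itA}$. Its modes of frequency $\pm k_n$ are $e_{\pm n}=(E_n,\pm H_n)/\sqrt2$. Let $P$ project onto the $e_n$ with $n\in I$, and put $\ntr Z=M^{-1}\tr(PZ)$. Propagators and spectral projections act on $L^2(\mathbb R^3;\mathbb C^6)$, as zero outside their chamber.

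For $y\in\Omega$, $k=\kappa K$ with $1<\kappa<\Lambda$, and a unit vector $d\perp\omega$, put
\[
\psi(x)=(K/\pi)^{3/4}\,e^{ik\omega\cdot(x-y)-K|x-y|^2/2}\,(d,\omega\times d)/\sqrt2 .
\]
The symbol $\av$ averages over $(y,\omega)$ with the measure $\mu$, over $\kappa$ with density proportional to $\kappa^2$, and over two orthogonal polarizations.

We use the standard Gaussian beam approximation, constructed as in \cite{Ralston}. For a regular ray and a fixed $t$ that is not a reflection time,
\begin{equation}\label{beam}
U(t)\psi=K^{3/4}e^{ik[\omega_t\cdot(x-y_t)+\frac12(x-y_t)\cdot\Gamma_t(x-y_t)]}\,(d_t,\omega_t\times d_t)+o(1)
\end{equation}
in $L^2$, locally uniformly in the stirrer position. Here $(y_t,\omega_t)$ is the ray in $\Omega_{\theta_K}$, $\operatorname{Im}\Gamma_t>0$ and $d_t\perp\omega_t$. Both $\Gamma_t$ and $d_t$ are continuous in the position and in $\kappa$.

For a conducting wall, the reflected amplitude is determined order by order, because $d\mapsto\nu\times d$ maps the plane orthogonal to a non-grazing direction bijectively onto the tangent plane. The approximate solution is confined to a thin tube round the ray, so edges elsewhere play no role, and unitarity controls the error. We need \eqref{beam} only at fixed times.

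\begin{lemma}\label{l2}
For uniformly bounded operators $Z$, $\ntr Z=\av\langle\psi,Z\psi\rangle+o(1)$. Uniformly in $t$,
\begin{equation}\label{fid}
f(t)=\ntr[U(t)^*U'(t)]+o(1)=\av\langle U(t)\psi,U'(t)\psi\rangle+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=(2\pi)^{-3}\sum_d\iint\psi\psi^*\,dy\,d^3(k\omega)$, integrated over $\Omega$ and the band. This is part of the coherent state resolution of the identity, so $0\le R\le1$. Weyl's law gives $\tr R\sim M$.

After an exponentially small cut-off, $\|(A-k)\psi\|=O(\sqrt K)$. Hence $(1-P)\psi\to0$, and $\tr[(1-P)R]=o(M)$ by dominated convergence. The positive operator $P-PRP$ thus has trace $o(M)$. The trace norm of $R-PRP$ is at most $2(\tr R\,\tr[(1-P)R])^{1/2}=o(M)$. So $P-R$ has trace norm $o(M)$, which is the first claim.

Apply it to the projection of $A'$ onto frequencies $\le0$. Almost every packet is centred either outside $\overline{\Omega'}$, or inside $\Omega'$, where it is an approximate mode of frequency $k$. The mean weight of the $e_n$, $n\in I$, on frequencies $\le0$ of $A'$ therefore tends to zero. Since $(E_n,E_m')=\langle e_m',e_n\rangle+\langle e_{-m}',e_n\rangle$, the Cauchy--Schwarz inequality gives \eqref{fid}.
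\end{proof}

Part (a) of the next lemma is a fixed-time electromagnetic version of the dephasing representation of fidelity \cite{Vanicek,Goussev}.

\begin{lemma}\label{l3}
Fix $t\ge0$.
\begin{itemize}
\item[(a)] If $s\to s_0$ finite, then $f(t)\to\av e^{i\kappa s_0\Phi_t}$.
\item[(b)] If $\delta\to0$ and $s\to\infty$, then $\limsup|f(t)|\le\mu\{\Phi_t=0\}$.
\item[(c)] Always, $\limsup|f(t)|\le\alpha(t):=\mu\{z\in(\Omega\cap\Omega')\times S^2:\varphi^tz=\varphi'^{\,t}z\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Beams with different limiting centres or directions are asymptotically orthogonal. With \eqref{fid}, this gives (c).

Let $\delta\to0$. The differences $\Delta y,\Delta\omega$ between the two rays at time $t$ equal $\delta(\partial_\theta y_t+o(1))$ and $\delta(\partial_\theta\omega_t+o(1))$. Substitute $x=y_t+\zeta/\sqrt K$ in the overlap of the beams \eqref{beam}. It becomes $e^{-ik\omega_t'\cdot\Delta y}J_K(\kappa)+o(1)$. Here $J_K$ is the overlap of two normalized Gaussians in $\zeta$, offset by $\sqrt K\Delta y$ in position and by $\kappa\sqrt K\Delta\omega$ in wave vector. By \eqref{lag}, the prefactor is $e^{i\kappa s(\Phi_t+o(1))}$, and this $o(1)$ does not depend on $\kappa$.

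In case (a) the offsets vanish in the limit, so $J_K\to1$. In case (b), pass to a subsequence on which $\sqrt K\delta$ has a limit in $[0,\infty]$, and take a ray with $\Phi_t\ne0$. If that limit is infinite, then $\sqrt K|\Delta y|\to\infty$ by \eqref{lag}, and $J_K\to0$. If it is finite, $J_K$ converges uniformly in $\kappa$, and the average over $\kappa$ tends to zero by the Riemann--Lebesgue lemma. Dominated convergence over the rays completes the proof.
\end{proof}

\section{Nearby (and distant) stirrer positions}

Equation \eqref{laplace} involves times of order $\tau$, which may lie far beyond the validity of ray optics. For nearby positions we reach them by time averaging, as in proofs of quantum ergodicity \cite{ZZ}, together with a trace-norm estimate.

\begin{lemma}\label{l4}
In the reverberant limit, let $Q\delta\to\xi\in[0,\infty)$. Then
\[
\limsup(1-\re C)\le c_0\,\xi\,w(\theta).
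\]
If $\Omega_\theta$ is chaotic, then $C\to[1-i\xi\dot V/(3V)]^{-1}$.
\end{lemma}

\begin{proof}
Here $s\to0$ and $s\tau\to\xi$. By subdivision we may take $\Lambda=1+\eta$ and allow errors $O(\eta)$.

\emph{Step 1: a fixed domain.} The flow of $X$ gives a map $F=\mathrm{id}+\delta X+O(\delta^2)$ from the first chamber onto the second. Let $\mathcal F$ act on both fields by $E\mapsto(DF)^TE\circ F$. It preserves the boundary condition, and the transformation rule of the curl gives
\begin{equation}\label{pull}
\mathcal FA'\mathcal F^{-1}=B^{-1}A,\qquad B=\det(DF)\,(DF^TDF)^{-1}=1+\delta b+O(\delta^2).
\end{equation}
Here $b=\operatorname{div}X-\nabla X-\nabla X^T$ acts on both fields. The operator $B^{-1}A$ is self-adjoint for the weight $B$.

Let $d,d^\perp=\omega\times d$ be real unit polarizations. On the two vectors $(d,d^\perp)/\sqrt2$ and $(d^\perp,-d)/\sqrt2$, the symmetric matrix $b$ has zero off-diagonal elements. Its diagonal elements are both $\frac12(\tr_{\mathbb R^3}b-\omega\cdot b\,\omega)=\beta$.

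Multiplying the beam \eqref{beam} by $b$ therefore gives $\beta(y_t,\omega_t)$ times the beam, plus approximate modes of frequencies $0$ and $-k$, plus $o(1)$. Let $P_+$ project onto the frequencies above $K/2$, and put $P_-=1-P_+$ and $\tilde b=PbP$. It follows that
\begin{equation}\label{scalar}
(P_+-P)b\psi=o(1),\qquad U(t)^*\tilde b\,U(t)\psi=\beta(y_t,\omega_t)\psi+o(1).
\end{equation}

\emph{Step 2: reduction to the band.} For operators on the range of $P$, write $\|Z\|_2^2=\ntr Z^*Z$. Let $A_0$ be the restriction of $A$ to that range, and define
\[
Ye_n=k_n(A-k_n)^{-1}P_-be_n,\qquad \iota=P+\delta Y .
\]
Then $\|Y\|_2\le2\|b\|$, the range of $\iota$ lies in the domain of $A$, and $AY-YA_0=P_-bA_0$. Expanding, with the remainder measured in $\|\cdot\|_2$,
\[
A\iota-B\iota(A_0-s\tilde b)=-\delta\big[(P_+-P)bA_0+\tilde b(A_0-K)\big]+O(\delta^2K).
\]
By \eqref{scalar} and Lemma~\ref{l2}, the right side has norm $s[o(1)+O(\eta)]$. Duhamel's formula gives, for all $t\ge0$,
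\[
\|e^{-itB^{-1}A}\iota-\iota\,e^{-it(A_0-s\tilde b)}\|_2\le st\,[o(1)+O(\eta)] .
\]
Since $K\delta\to0$, each packet satisfies $\mathcal F^{-1}\psi-\psi\to0$. Lemma~\ref{l2} then gives $\|\mathcal F^{-1}\iota-P\|_2\to0$. With \eqref{fid} and \eqref{pull} we obtain
\begin{equation}\label{eff}
f(t)=\ntr\big[e^{itA_0}e^{-it(A_0-s\tilde b)}\big]+o(1)+st\,[o(1)+O(\eta)] .
\end{equation}

\emph{Step 3: time averaging.} Fix $T$, write $\tilde b(t)=U(t)^*\tilde b\,U(t)$, and put
\[
b_T=\frac1T\int_0^T\tilde b(t)\,dt,\qquad Z=\frac1T\int_0^T(T-t)\,\tilde b(t)\,dt .
\]
Then $i[A_0,Z]=b_T-\tilde b$ and $\|Z\|=O(T)$. So, in operator norm,
\[
e^{isZ}(A_0-s\tilde b)e^{-isZ}=A_0-sb_T+O(s^2T).
\]
Replacing $\tilde b$ by $b_T$ in \eqref{eff} costs $O(sT+s^2Tt)$, which tends to zero at $t=u\tau$.

By \eqref{scalar}, almost every packet is an approximate eigenvector of $b_T$, with eigenvalue $\beta_T=T^{-1}\int_0^T\beta\circ\varphi^tdt$. Polynomial approximation and Lemma~\ref{l2} give, for real $c$,
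\begin{equation}\label{szego}
\ntr|b_T-c|\to\int|\beta_T-c|\,d\mu .
\end{equation}

\emph{Step 4: all times.} The unitary matrix $\mathcal E(t)=e^{itA_0}e^{-it(A_0-sb_T)}$ is analytic in $t$. It has analytic orthonormal eigenvectors, and analytic eigenphases $\vartheta_j$ with $\vartheta_j(0)=0$. The derivatives $d\vartheta_j/dt$ are the diagonal elements of $s\,e^{itA_0}b_Te^{-itA_0}$ in this basis. Hence $\sum_j|\vartheta_j(t)|\le st\tr|b_T|$, and
\[
1-\re\ntr\mathcal E(t)\le c_0\,st\,\ntr|b_T| .
\]
Duhamel's formula also gives
\[
|\ntr\mathcal E(t)-e^{istc}|\le st\,\ntr|b_T-c| .
\]
Insert these estimates at $t=u\tau$ in \eqref{laplace}, use \eqref{szego}, and let $T\to\infty$. The first gives the stated inequality. The second, with $c=\dot V/(3V)$, gives the limit in a chaotic chamber.
\end{proof}

Distant positions could still be correlated, as they are for a stirrer with a rotational symmetry. The next lemma shows that a small nonzero difference in volume rules out any strong recurrence. It uses the counting measure of a countable measured relation, as in \cite{FM}.

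\begin{lemma}\label{l5}
Let $\Omega,\Omega'$ be chaotic, with $V\ne V'$. There is $t_0>0$ such that
\[
\lim_{L\to\infty}\frac1{L^2}\sum_{j,l=1}^L\alpha(|j-l|t_0)\le\frac{\min(V,V')^2\,|V-V'|}{V^2V'} .
\]
\end{lemma}

\begin{proof}
The time-$t_0$ map of an ergodic flow is ergodic for all but countably many $t_0$ \cite{CFS}. Choose $t_0$ so that $S=\varphi^{t_0}$ and $S'=\varphi'^{\,t_0}$ are both ergodic. They preserve the same unnormalized measure $\lambda=dy\,d\omega/4\pi$, on spaces of total mass $V$ and $V'$.

Let $\Delta=\{(z,z):z\in(\Omega\cap\Omega')\times S^2\}$ and $\Delta_j=(S\times S')^j\Delta$. Each $\Delta_j$ is the graph of a partial bijection that preserves $\lambda$. Split $\bigcup_{j\in\mathbb Z}\Delta_j$ into disjoint pieces of these graphs. For a measurable subset $\mathcal S$ of the union, this shows that
\[
\mathfrak m(\mathcal S):=\int\#\{z':(z,z')\in\mathcal S\}\,d\lambda(z)=\int\#\{z:(z,z')\in\mathcal S\}\,d\lambda(z').
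\]
The measure $\mathfrak m$ is invariant under $S\times S'$, and $\mathfrak m(\Delta)\le\min(V,V')$.

Let $\mathcal S$ be invariant, with $0<\mathfrak m(\mathcal S)<\infty$. By ergodicity the two integrands are constant, equal to positive integers $p$ and $q$. So $\mathfrak m(\mathcal S)=pV=qV'$. As $V\ne V'$, we have $|p-q|\ge1$, that is,
\begin{equation}\label{gap}
\mathfrak m(\mathcal S)\ge m_0:=\frac{VV'}{|V-V'|}.
\end{equation}

By the mean ergodic theorem, $L^{-1}\sum_{j=1}^L1_{\Delta_j}$ converges in $L^2(\mathfrak m)$ to an invariant function $\chi\ge0$. Fatou's lemma gives $\int\chi\,d\mathfrak m\le\mathfrak m(\Delta)$. Applying \eqref{gap} to the sets $\{\chi>c\}$, $c>0$, yields $\chi\le\mathfrak m(\Delta)/m_0$. Hence $\|\chi\|^2\le\mathfrak m(\Delta)^2/m_0$. Finally $\mathfrak m(\Delta_j\cap\Delta_l)=V\alpha(|j-l|t_0)$, so the limit in the statement equals $\|\chi\|^2/V$.
\end{proof}

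One more step turns local estimates into counts.

\begin{lemma}\label{l6}
Let $\ell\ge0$ be bounded and measurable. Suppose that $\liminf\re C>r$ along every subsequence with $\theta_K\to\theta$, $Q\delta\to\xi\in[0,\infty)$ and $\xi\ell(\theta)<1$. Then $\limsup N/Q\le\int_0^\Theta\ell\,d\theta$.
\end{lemma}

\begin{proof}
Fix $\theta$ and $\varepsilon>0$. In some neighbourhood of $\theta$, for large $K$, uncorrelated positions are at least $1/[Q(\ell(\theta)+\varepsilon)]$ apart. Otherwise a subsequence would contradict the hypothesis. Now put mass $1/Q$ on each member of a largest uncorrelated set. By compactness of $[0,\Theta]$ these measures are bounded. Any weak limit has a density, which is at most $\ell(\theta)+\varepsilon$ near $\theta$. At its Lebesgue points the density is therefore at most $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Lemma~\ref{l4} allows $\ell=c_0w/(1-r)$ in Lemma~\ref{l6}. By \eqref{mean}, $w\le W$. In a chaotic chamber with $\dot V=0$ we have $w=0$.
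\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
It suffices to prove \eqref{main} along sequences on which the positions converge, $\delta\ge0$, and $Q\delta$ and $K\delta$ have limits in $[0,\infty]$. If $Q\delta$ is bounded, Lemma~\ref{l4} applies. Otherwise the fraction subtracted from $C$ in \eqref{main} tends to zero, and we must bound $|C|$.

Suppose first that $K\delta\to0$. Fix $\xi>0$, and let $C_1$ be the correlation of the same two positions at quality factor $Q_1=\xi/\delta$. Then $Q_1\le Q$ eventually, and $Q_1/K\to\infty$. By \eqref{ldos}, Cauchy--Schwarz and Lemma~\ref{l4},
\[
\limsup|C|^2\le\lim\re C_1=\frac1{1+\xi^2\dot V^2/(9V^2)} .
\]
Letting $\xi\to\infty$ gives $C\to0$.

For the remaining cases, fix $L$ and $t_0$. Uniformly for $k$ in the band and $k'>0$,
\[
\frac1{|1+iQ\ln(k'/k)|}\le\Big|\frac1L\sum_{j=1}^Le^{-ijt_0(k'-k)}\Big|^2+o(1).
\]
Indeed, the squared sum tends to $1$ where $|k'-k|\le\tau^{-1/2}$, and the left side tends to $0$ elsewhere. So \eqref{ldos} gives
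\begin{equation}\label{fejer}
\limsup|C|\le\sqrt{\frac V{V'}}\;\frac1{L^2}\sum_{j,l=1}^L\limsup|f(|j-l|t_0)| ,
\end{equation}
which involves only fixed times.

Let $\delta\to0$ and $K\delta\to s_0\in(0,\infty]$. We have $\Phi_t/t\to\dot V/(3V)>0$ almost everywhere. Thus $\mu\{\Phi_t=0\}\to0$ as $t\to\infty$. For finite $s_0$, the average over $\kappa$ also gives $\av e^{i\kappa s_0\Phi_t}\to0$. By Lemma~\ref{l3}(a,b), the right side of \eqref{fejer} tends to zero as $L\to\infty$.

If $\theta\ne\theta'$, then $V\ne V'$. Lemmas~\ref{l3}(c) and~\ref{l5} turn \eqref{fejer} into
\[
\limsup|C|\le\frac{\min(V,V')^2\,|V-V'|}{(VV')^{3/2}}\le\frac{|V-V'|}{\max(V,V')} .
\]
This proves \eqref{main}.

The upper bound on $N$ follows from Lemmas~\ref{l4} and~\ref{l6}, with $\ell=\dot V/(3V\gamma)$. For the lower bound, space the positions by $3(\gamma+\varepsilon)/Q$ in $\ln V$. Pairs with $|\ln(V'/V)|\le Q^{-1/2}$ have $\re C\le[1+(\gamma+\varepsilon)^2]^{-1}+o(1)$. All other pairs have $|C|\le1-V(0)/V(\Theta)+o(1)$. Both bounds are eventually below $r$, and $\varepsilon>0$ is arbitrary. For $N_{\rm abs}$, use the modulus and replace $\gamma$ by $\sqrt{1/r^2-1}$.
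\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Fix $\tau$ and let $Q\delta\to\xi$. Equation \eqref{laplace}, Lemma~\ref{l3}(a) and subdivision give
\begin{equation}\label{ctau}
C\to c_\tau(\theta,\xi)=\av\int_0^\infty e^{-u}\exp\!\Big(\frac{i\xi\kappa}\tau\,\Phi_{u\tau/\kappa}\Big)du .
\end{equation}
Let $\xi_\tau(\theta)=\inf\{\xi>0:\re c_\tau\le r\}$. Lemma~\ref{l6} gives $\limsup_KN/Q\le\int d\theta/\xi_\tau$. By \eqref{mean}, $1-\re c_\tau\le\xi W$, so $1/\xi_\tau\le W/(1-r)$.

As $\tau\to\infty$, $\re c_\tau$ tends to $\int(1+\xi^2\bar\beta^2)^{-1}d\mu$, uniformly for bounded $\xi$. Let $\xi_\infty$ be the value at which this integral equals $r$, or $\infty$ if there is none. Then $\liminf\xi_\tau\ge\xi_\infty$. By Fatou's lemma, the overmoded upper limit of $N/Q$ is at most $\int d\theta/\xi_\infty$.

Since $r<1/2$ we have $\gamma>1$, and for $a\ge0$,
\[
\frac1{1+a^2}-r+2r^2\gamma(a-\gamma)=\frac{r^2(a-\gamma)^2(2\gamma a+\gamma^2-1)}{1+a^2}\ge0 .
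\]
If $\xi_\infty$ is finite, put $a=\xi_\infty|\bar\beta|$ and integrate over the rays. This gives $\xi_\infty w\ge\gamma$. In all cases, then, $1/\xi_\infty\le w/\gamma\le W/\gamma$, which is the bound. Equation \eqref{count} attains it when $v\ge0$.

For the box with a wall moving along the third axis, $\bar\beta=3W\omega_3^2$. With $a=\sqrt{3W\xi}$,
\[
\int\frac{d\mu}{1+\xi^2\bar\beta^2}=\frac1a\int_0^a\frac{du}{1+u^4}\ge\frac1a\Big(\frac\pi{2\sqrt2}-\frac1{3a^3}\Big).
\]
At $a^2=8.85$ the right side exceeds $0.369>1/e$. Hence $1/\xi_\infty\le3W/8.85$.
\end{proof}

The last proof shows what chaos does. The bound is reached only if almost every ray collects impulse at the full rate, $|\bar\beta|=W$. Ergodicity makes the rate the same for all rays. If all faces move outwards, that common rate is $W$. If the stirrer is a rigid body inside the chamber, its advancing and receding faces cancel and the rate is zero.

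This cancellation can be quantified if the impulse diffuses normally, that is, if $\int\Phi_t^2\,d\mu\le Dt$ for all $t$ and $\theta$. Then \eqref{ctau} gives $1-\re c_\tau\le\Lambda D\xi^2/(2\tau)$. At each fixed $\tau$, Lemma~\ref{l6} yields
\[
N\le(\Theta+o(1))\sqrt{\frac{\Lambda DKQ}{2(1-r)}} .
\]
Under this extra hypothesis, volume stirring gains at least a constant times $\sqrt\tau$ over rigid stirring in the overmoded limit.

Some questions remain open. The results are asymptotic and assume uniform losses. They concern complex fields averaged over a band, and power correlations would have different constants. They do not locate the lowest usable frequency or describe the narrow-band anomalies seen in \cite{GMP}. For the test $|C|\le1/e$, the best overmoded value of $N_{\rm abs}/(Q\sigma)$ is shown only to lie between $0.131$ and $0.255$. The size of the gain in a given facility has to be found by simulation or measurement.

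\end{document}
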